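\documentclass[preprint,aps,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Qdet}{Qdet}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\begin{document}

\title{Joint distribution functions for chaotic quantum dots with partially broken symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The joint distribution of the Green functions of a chaotic quantum dot at any finite number of points is found in the limit of large matrices. The level width, the transparencies of the contacts and the strengths of the magnetic, Zeeman and spin-orbit perturbations are arbitrary. The density is an elementary function multiplied by the integral of a Pfaffian over a compact manifold, and convergence to it is proved in total variation. For the orthogonal-unitary crossover the Pfaffian is evaluated. This gives an explicit joint density of the local Green function and all amplitudes transmitted from one contact, and so determines both the NMR line and the conductance distribution in any magnetic field. For the orthogonal-symplectic crossover the distribution of the local density of states follows as an ordinary integral, and its far wing is calculated.
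\end{abstract}
\maketitle

\section{Introduction}

Local quantities in a small metal particle or a quantum dot have fluctuations comparable with their mean values, so a theory must supply whole distribution functions. Efetov's review \cite{Efe} presents three of them, obtained from the zero-dimensional supermatrix $\sigma$-model. The first describes the local density of states $x$, in units of its mean, and hence the NMR line \cite{EP}:
\begin{equation}\label{ep}
P(x)=\Big(\frac{\alpha}{8\pi}\Big)^{1/2}x^{-3/2}\Big[2\cosh\alpha+\Big(x+\frac1x-\frac1\alpha\Big)\sinh\alpha\Big]e^{-\alpha(x+1/x)/2}.
\end{equation}
Here $\alpha=\pi\gamma/\Delta$, where $\gamma$ is the level width and $\Delta$ the mean level spacing. The second describes the conductance between two point contacts \cite{PEI}. Both are restricted to the unitary ensemble. The third describes the intensity of a wave function in any magnetic field \cite{FE,SI}, but only for a closed dot with sharp levels.

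Much has been added since. The local density of states was treated by random matrix methods \cite{Bee} and in the other two pure ensembles \cite{TP,FS}. Savin, Sommers and Fyodorov \cite{SSF} found the distribution of one diagonal Green function in the whole orthogonal-unitary crossover, as the second derivative of a threefold integral. Transmission and reflection with losses or non-ideal contacts were studied in the pure ensembles \cite{BB,RFW,Kum,JVK,BF,GG}. Very recently Gluth, Aldabag and Guhr \cite{GAG} calculated the characteristic function of a single off-diagonal scattering amplitude with partially broken time reversal symmetry (in the symplectic case, to first order in the breaking).

At finite level width these crossover results concern one matrix element at a time. This does not suffice, for example, to correlate the conductance with the density of states or to describe a dot with a voltage probe. The orthogonal-symplectic crossover is harder, because it requires $16\times16$ supermatrices. Its wave functions were studied in limiting cases and numerically \cite{BWH}, and we know of no exact distribution of a Green function for it.

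Here we obtain the joint distribution of any finite set of Green functions for a general class of Gaussian perturbations of the orthogonal ensemble. The response to a point source is taken as an integration variable, and the random matrix is integrated out at fixed response. This is a Kac--Rice calculation \cite{AW}. The same idea underlies work on eigenvectors \cite{SI,LBB} and was developed systematically by Fyodorov and coworkers \cite{Fyo}. Anticommuting variables are needed only for the Jacobian, which we average by the known duality between real symmetric and quaternion matrices \cite{BH}. The saddle-point manifold is therefore compact, and the limit can be controlled rigorously.

The general formula is stated in Sec.~II and proved in Sec.~III. It is applied to transport in Sec.~IV and to the local density of states in Sec.~V.

\section{Statistics of Green functions in an arbitrary crossover}

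Let the electron have $N$ sites, with basis vectors $e_j$, and $d$ internal states. We consider the equation
\begin{equation}\label{model}
\cL u=N\sum_{j=1}^M e_j\otimes w_j,\qquad
\cL=S\otimes1+\sum_{k=1}^KV_k\otimes A_k+1\otimes Z+N\sum_{j=1}^Me_je_j^T\otimes C_j .
\end{equation}
The real matrices $S=S^T$ and $V_k=\epsilon_kV_k^T$, $\epsilon_k=\pm1$, are independent, with weights $\exp(-\Tr S^2/4N)$ and $\exp(-\Tr V_kV_k^T/4)$. Thus $\Delta=\pi$ at the band centre. The vectors $w_j$ and the complex $d\times d$ matrices $A_k=\epsilon_kA_k^\dagger$, $Z$, $C_j$ do not depend on $N$.

The matrix $Z$ contains the energy, the Zeeman term and the level width, and $C_j$ describes a contact. We assume
\[
(Z-Z^\dagger)/2i\le-\eta<0,\qquad (C_j-C_j^\dagger)/2i\le0,
\]
so that $\cL$ is invertible. A uniform width corresponds to $Z=-i\eta$ with $\eta=\alpha/2$. At each marked site $j\le M$ either $w_j=0$ or $C_j=0$; a contact at a source is added afterwards by the Dyson equation. The components of $u$ are retarded Green functions divided by $-\pi\nu$, where $\nu=1/\pi N$.

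An orbital magnetic field \cite{PM} is described by an antisymmetric $V$ with $A=iX/\sqrt2$, where $X$ is the crossover parameter of Ref.~\cite{Efe}. Spin-orbit scattering \cite{BWH} is described by three antisymmetric $V_k$ with $A_k=iX\sigma_k/\sqrt2$. Several sources, possibly at different energies or fields, are included by taking a direct sum of internal spaces.

Put $D=2d$. Identify $\mathbb C^d$ with real rows of length $D$, on which $A_k,Z,C_j$ act from the right as real matrices, so that $A_k^T=\epsilon_kA_k$. Then $u$ becomes a real $N\times D$ matrix $Y$. Our last assumption excludes redundant internal states: \emph{the rows $w_j$ and their images under all products of the $A_k$ and $Z$ span $\mathbb R^D$.} It holds for a single source in both examples when $X\ne0$, and for any number of spinless sources at distinct points in any field.

Let $y$ consist of the first $M$ rows $y_j$ of $Y$, and let $v$ have the rows $v_j=w_j-y_jC_j$. Define
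\begin{equation}
\Gamma=\frac{Y^TY}N,\qquad a_k=\frac{Y^TV_kY}N,\qquad R=y^Tv-\Gamma Z-\sum_ka_kA_k .
\end{equation}
Equation (\ref{model}) gives $R=Y^TSY/N$, so $R$ is symmetric. This constraint contains the Ward identities and the reciprocity relations. Densities will refer to the measure
\begin{equation}\label{mu}
d\mu=\prod_{a<b}\delta(R_{ab}-R_{ba})\;dy\,d\Gamma\prod_kda_k ,\qquad \Gamma>0,
\end{equation}
with Lebesgue measure on the independent entries.

The $\delta$-functions are well defined. Indeed, $R-R^T$ is affine, with constant coefficients, in $\Gamma$, the $a_k$ and the source rows of $y$. Suppose an antisymmetric $\theta$ is orthogonal to the range of its linear part. Then $w_j\theta=0$, $A_k\theta=\theta A_k$ and $Z\theta=\theta Z^T$. The spanning assumption forces $\theta=0$. Hence the constraint can be solved linearly for $D(D-1)/2$ of these variables.

Some notation for anticommuting variables is needed. For a Grassmann matrix $\psi$ with $2D$ columns put $\bar\psi=\Omega\psi^T$, where $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\otimes1_D$. A $2D\times2D$ matrix $B$ is self-dual if $\Omega B^T\Omega^{-1}=B$. Each row is normalized by $\int d\psi\exp(\frac12\Tr\bar\psi\psi B)=\Qdet B$, the Pfaffian square root of $\det B$ with $\Qdet1=1$. We write $\hat Z=\diag(Z,Z^T)$ and $\hat C_j=\diag(C_j,C_j^T)$. On $2D$ columns, $A_k$ means $\diag(A_k,A_k)$.

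Let $dQ$ be the invariant probability measure on the Hermitian self-dual matrices with $Q^2=1$ and $\Tr Q=0$. Define
\begin{equation}
F(Q)=-\frac i2\Tr Q\hat Z-\frac14\sum_k\epsilon_k\Tr(A_kQ)^2,\qquad \Pi=\int d\xi\prod_{j=1}^Md\chi_j\;e^{\mathcal S},
\end{equation}
where $\xi$ has $D$ rows, each $\chi_j$ has one row, and
\begin{align}\label{action}
\mathcal S={}&\frac12\Tr\bar\xi\Big(R\xi+\Gamma\xi\hat Z+\sum_ka_k\xi A_k\Big)-\frac i2\sum_k\Tr\overline{[\xi,A_k]}\,\Gamma\,[\xi,A_k]\,Q\nonumber\\
&+\sum_j\Tr\Big\{\bar\chi_jv_j\xi-\frac i2\bar\chi_j\chi_jQ+\frac12\overline{(\chi_j+y_j\xi)}\,(\chi_j+y_j\xi)\hat C_j\Big\}.
\end{align}
The action is quadratic, so $\Pi$ is a Pfaffian. It is a polynomial in $y,\Gamma,a_k$ and $Q$.

The main result is the following. \emph{As $N\to\infty$, the joint law of $(y,\Gamma,a_1,\dots,a_K)$ converges in total variation to $\cP\,d\mu$, where}
\begin{align}\label{main}
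\cP={}&\frac{c_d\prod_k\mathcal G_\Gamma(a_k)}{(2\pi)^{Md}(\det\Gamma)^{D+1+M/2}}
\exp\Big[-\frac12\Tr\Gamma^{-1}\Big(y^Ty+v^Tv+\sum_kA_k^T\Gamma A_k\Big)\Big]\nonumber\\
&\times\int dQ\,e^{-F(Q)}\,\Pi ,\qquad
c_d=\frac{2^{2d^2-d}}{(2\pi)^d}\binom{2d}d\prod_{j=1}^d\frac{(2j)!}{(2j+2d)!}.
\end{align}
Here $\mathcal G_\Gamma(a)\propto\exp(-\frac14\Tr\Gamma^{-1}a\Gamma^{-1}a^T)$ is the normalized Gaussian density on matrices with the symmetry of $a_k$. The combination of an exponential with a fermionic determinant resembles the horospherical form of the hyperbolic $\sigma$-model \cite{DSZ}.

\section{Derivation of the distribution function}

Below, $|\cdot|$ is the Hilbert--Schmidt norm and $C$ denotes constants independent of $N$ and of the variables. We put $\tilde y=y\Gamma^{-1/2}$, $\tilde A_k=\Gamma^{1/2}A_k\Gamma^{-1/2}$ and $\tilde a_k=\Gamma^{-1/2}a_k\Gamma^{-1/2}$, and define $\tilde v$, $\tilde Z$ and $\tilde R$ in these three ways, respectively.

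\subsection{Finite matrices}

As a real linear map, $\cL$ has a positive determinant, the squared modulus of its complex determinant. Add to the source in Eq.~(\ref{model}) a noise with a narrow isotropic Gaussian density $\varphi$. A change of variables from the noise to $Y$ turns the mean of a test function $f(y,\Gamma,a)$ into
\begin{equation}\label{kr}
\int dY\,\Big\langle f\;\varphi\Big(\cL Y-N\sum_je_jw_j\Big)\det\cL\Big\rangle .
\end{equation}
We take $f$ continuous, with compact support in $N\Gamma>y^Ty$.

At fixed $Y$, let the $N-D$ orthonormal columns of $O$ be orthogonal to those of $Y$. Each random matrix splits into three independent blocks:
\begin{itemize}
\item the corners $a_0=Y^TSY/N$ and $a_k$;
\item the borders $b_0=O^TSY$ and $b_k=O^TV_kY$, whose rows are independent with covariances $N^2\Gamma$ and $N\Gamma$;
\item the bulk blocks $O^TSO$ and $O^TV_kO$.
\end{itemize}
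Applying $Y^T/N$ and $O^T$ to the argument of $\varphi$ gives
\begin{equation}\label{res}
a_0-R,\qquad b_0+\sum_kb_kA_k-NO^T\sum_je_jv_j ,
\end{equation}
and this linear map has determinant $(N^{-D}\det\Gamma)^{d}$.

Now remove the noise. The antisymmetric part of $a_0-R$ produces the $\delta$-functions of Eq.~(\ref{mu}). The remaining components in Eq.~(\ref{res}) have smooth Gaussian densities, which are evaluated at zero. The unmarked rows of $Y$ enter only through their Gram matrix $N\Gamma-y^Ty$ and are integrated with the Wishart Jacobian \cite{Mui}. On $N\Gamma>y^Ty$ the exact density is therefore
\begin{equation}\label{finite}
\cP_N=c'_N(\det\Gamma)^{-1-M/2}\,W_1W_2W_3W_4\prod_k\mathcal G_\Gamma(a_k)\;\langle\det\cL\rangle_c .
\end{equation}
The average $\langle\cdot\rangle_c$ is conditioned on the $a_k$ and on the vanishing of Eq.~(\ref{res}). With $B=\sum_k\tilde A_k^T\tilde A_k$,
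\begin{align*}
W_1&=\det(1-\tilde y^T\tilde y/N)^{(N-M-D-1)/2},& W_2&=\det(1+B/N)^{-(N-D)/2},\\
W_3&=e^{-\frac12\Tr(1+B/N)^{-1}\tilde v^T(1-\tilde y\tilde y^T/N)\tilde v},& W_4&=e^{-|\tilde R|^2/4N},
\end{align*}
\[
c'_N=\frac{(\pi N)^{(N-M)d}}{G_D\big(\frac{N-M}2\big)}\;N^{-2d^2}\;2^{-d}(2\pi N)^{-D(D+1)/4}\;(2\pi N^2)^{-d(N-D)},
\]
where $G_D(t)=\pi^{D(D-1)/4}\prod_{i=0}^{D-1}(t-i/2-1)!$. The factor $W_1$ comes from the Wishart Jacobian, $W_2W_3$ from the border, and $W_4$ from $a_0$. As $N\to\infty$, their product tends to the exponential in Eq.~(\ref{main}).

\subsection{The average determinant}

With a Grassmann matrix $\Psi$ of $N$ rows $\Psi_j$,
\begin{equation}\label{det}
\det\cL=\int d\Psi\exp\frac12\Tr\Big(\bar\Psi S\Psi+\sum_k\bar\Psi V_k\Psi A_k+\bar\Psi\Psi\hat Z+N\sum_{j\le M}\bar\Psi_j\Psi_j\hat C_j\Big).
\end{equation}
Consider first the bulk alone. Let $\mathcal S'$ be this action without contacts, for a matrix $\Psi'$ of $N-D$ rows. Let $f$ be a polynomial in a fixed number of rescaled rows $\chi_i=\sqrt N\Psi'_i$. We claim that
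\begin{equation}\label{lemma}
\frac1{\nu_N}\Big\langle\int d\Psi'e^{\mathcal S'}f\Big\rangle\to\int dQ\,e^{-F(Q)}\int d\chi\,e^{-\frac i2\sum_i\Tr\bar\chi_i\chi_iQ}f ,
\end{equation}
where
\[
\nu_N=N^{D(N-D)+2d^2}e^{-Nd}\,2^{2d^2+d}\binom{2d}d\prod_{j=1}^d\frac{(2j)!}{(2j+2d)!}.
\]

The Gaussian average produces $\exp[-\frac N4\Tr\Phi^2-\frac14\sum_k\epsilon_k\Tr(A_k\Phi)^2]$, with the self-dual matrix $\Phi=\bar\Psi'\Psi'$. The first factor is the mean of $\exp(-\frac{iN}2\Tr\Sigma\Phi)$ over Hermitian self-dual $\Sigma$ with weight $\exp(-\frac N4\Tr\Sigma^2)$. Any complex quadratic form is a sum of squares. The second factor is therefore the mean of $\exp(\frac12\Tr\Xi\Phi)$ over a complex Gaussian self-dual $\Xi$ whose law is independent of $N$. Every row absent from $f$ now gives $N^D\Qdet[-i\Sigma+(\hat Z+\Xi)/N]$. The other rows give $N^D$ each, times a polynomial in the same matrix.

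The doubly degenerate eigenvalues $\sigma_1,\dots,\sigma_D$ of $\Sigma$ have weight $\prod_{i<j}(\sigma_i-\sigma_j)^4e^{-N\sum\sigma_i^2/2}$. With $b=|\hat Z+\Xi|$, singular value inequalities give
\[
\big|\Qdet[-i\Sigma+(\hat Z+\Xi)/N]\big|\le(1+2b/N)^D\prod_i\max(|\sigma_i|,\tfrac12).
\]
The function $\max(|\sigma|,\frac12)e^{-\sigma^2/2}$ has its global maxima at $\sigma=\pm1$, and they are nondegenerate. So the ordinary Laplace method applies, with a bound $Ce^{Cb}\nu_N$ that is integrable over $\Xi$.

The maxima with $d+j$ positive eigenvalues have relative weight $O(N^{-2j^2})$. Only $j=0$ survives. There $\Sigma=Q$ and $\Qdet(-iQ)=1$, and the rows absent from $f$ give $\exp[\frac i2\Tr Q(\hat Z+\Xi)]$, whose mean over $\Xi$ is $e^{-F(Q)}$. The normalization of $\Sigma$ and the fluctuations of the two clusters of eigenvalues follow from Mehta's integral \cite{Meh},
\[
\int_{\mathbb R^m}\prod_{i<j}(t_i-t_j)^4e^{-\sum t_i^2/2}dt=(2\pi)^{m/2}\prod_{j=1}^m\frac{(2j)!}2 .
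\]
Each cluster has variance parameter $1/2N$, their mutual repulsion gives $2^{4d^2}$, and they can be chosen in $\binom{2d}d$ ways. This yields $\nu_N$ and proves Eq.~(\ref{lemma}).

Now substitute $\Psi=Y\xi/\sqrt N+O\Psi'$ in Eq.~(\ref{det}). The Jacobian is $(\det\Gamma)^{-D}$. Since $a_0=R$, the corners give the first term of Eq.~(\ref{action}). The contacts give its last term, with $\chi_j=\sqrt Ne_j^TO\Psi'$. After $b_0$ is eliminated by Eq.~(\ref{res}), the borders give
\begin{equation}\label{border}
\sum_j\Tr\bar\chi_jv_j\xi+N^{-1/2}\sum_k\Tr\bar\Psi'b_k[\xi,A_k].
\end{equation}

Under the conditioning, the $b_k$ with $k\ge1$ remain Gaussian with independent rows. Their means have norm $O(1)$ and their row covariances are $N\delta_{kl}\Gamma+O(1)$. Hence the Gram matrix of the vectors $O^Te_j$ and the columns of $b_k\Gamma^{-1/2}/N$ tends to the unit matrix, with all moments. The bulk is independent of these $M+KD$ vectors and is rotation invariant. We may therefore rotate them into the first $M+KD$ coordinates and apply Eq.~(\ref{lemma}).

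Let $\phi_k$ denote the rescaled rows along the columns of $b_k\Gamma^{-1/2}/N$. They appear as $\Tr\bar\phi_k(\Gamma^{1/2}[\xi,A_k]-\frac i2\phi_kQ)$, and their integration gives the second term of Eq.~(\ref{action}). Thus
\begin{equation}\label{detlim}
\nu_N^{-1}\langle\det\cL\rangle_c\to(\det\Gamma)^{-D}\int dQ\,e^{-F}\,\Pi .
\end{equation}
Only finitely many polynomials $f$ occur, and conditioning does not increase covariances. The left side is therefore bounded, uniformly in $N$, by a polynomial in $|\Gamma|,|\Gamma^{-1}|,|y|,|a_k|$.

Stirling's formula gives $c'_N\nu_N\to c_d(2\pi)^{-Md}$. We have shown that $\cP_N\to\cP$ pointwise.

\subsection{Conservation of probability}

The measure $\mu$ does not depend on $N$, and $\int\cP_Nd\mu\le1$. By Scheff\'e's argument, convergence in total variation will follow from $\int\cP\,d\mu=1$. Put
\[
L_0=1+\sum_k(|\tilde A_k|^2+|\tilde a_k|^2),\qquad L=L_0+|\tilde y|^2+|\tilde v|^2 .
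\]
We first show that, on the support of $\mu$,
\begin{equation}\label{coerc}
|\Gamma|+|\Gamma^{-1}|+|y|+\sum_k|a_k|\le CL^C .
\end{equation}

Let $J$ represent multiplication by $i$. The equation $\Tr JR=0$ is the Ward identity and gives $\eta\Tr\Gamma\le C|y|\le C|\tilde y|(\Tr\Gamma)^{1/2}$. So $\Tr\Gamma\le CL$, which also bounds $y$ and $a_k$. The symmetry of $\tilde R$ gives $|\tilde Z-\tilde Z^T|\le CL$. Because
\[
|\tilde Z|^2=\Tr Z^2+\tfrac12|\tilde Z-\tilde Z^T|^2,
\]
we get $|\tilde Z|\le CL$. For any fixed product $\mathcal A$ of the $A_k$ and $Z$ it follows that $|w_j\mathcal A\Gamma^{-1/2}|\le CL^C$. Finitely many rows $w_j\mathcal A$ span $\mathbb R^D$, so $|\Gamma^{-1}|\le CL^C$. This proves Eq.~(\ref{coerc}).

Suppose for the moment that $Z$ is a real linear combination of the $A_k$. Then $|\tilde y^T\tilde v-\tilde R|\le CL_0$, whence
\[
|\tilde v|^2\le2L_0|\ln W_3|+8|\ln W_4|+CL_0^2 .
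\]
For large $N$ we also have $W_1\le e^{-|\tilde y|^2/4}$ and $W_2\le(1+\Tr B/N)^{-(N-D)/2}$. Together with the Gaussian factors and Eq.~(\ref{coerc}), these inequalities give $\cP_N\le C_mL^{-m}$ for every $m$ and all $N\ge N_m$. By Eq.~(\ref{coerc}), this bound is integrable for large $m$.

In this case $\int\cP_Nd\mu=1$ for large $N$. To see this, note that the argument after Eq.~(\ref{mu}) now allows the constraint to be solved at $\Gamma=1$. Choose $Y$ and $V_k$ realizing such a solution. Since $R$ is symmetric, some symmetric $S$ satisfies Eq.~(\ref{model}). So the rational function $\det(N\Gamma-y^Ty)$ of the matrix entries is not identically zero, and it is positive almost surely. Dominated convergence gives $\int\cP\,d\mu=1$.

For general $Z$, add two perturbations with the matrices $\varepsilon(Z+Z^T)$ and $\varepsilon(Z-Z^T)$. The limiting density of the enlarged model has mass one for every $\varepsilon>0$. It is bounded by $CL^Ce^{-L/4}$, and both this bound and Eq.~(\ref{coerc}) are uniform in $0\le\varepsilon\le1$. Solve the constraint for a fixed set of the original variables and let $\varepsilon\to0$. The density tends to $\cP$ times two normalized Gaussians, so dominated convergence again gives $\int\cP\,d\mu=1$. This completes the proof of Eq.~(\ref{main}).

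\section{Conductance fluctuations in an arbitrary magnetic field}

For spinless electrons with a source at site 1 and contacts at sites $2,\dots,M$, we have
\begin{equation}
\cL=S+\frac{iX}{\sqrt2}V-i\eta-iN\sum_{j\ge2}\kappa_je_je_j^T,\qquad \cL u=Ne_1 .
\end{equation}
In the notation of Ref.~\cite{Efe}, $\kappa_j=\alpha_j/2$. An ideal contact has $\kappa_j=1$, and $\kappa_j=0$ is a point of observation. Put
\begin{gather*}
s=X^2,\qquad g=u_1,\qquad x=\Im g,\qquad g_j=u_j,\\
n=u^\dagger u/N,\qquad r=u^Tu/N,\qquad \beta=n^2-|r|^2 .
\end{gather*}
Sums and products over $j$ in this section start at $j=2$. We have $\beta=4\det\Gamma$, $dn\,d^2r=4\,d\Gamma$ and $c_1=1/6\pi$.

The matrices $Q$ now form a four-dimensional sphere $\lambda^2+|q_1|^2+|q_2|^2=1$. Here $\hat Z=-i\eta\Lambda$, $\lambda=\frac14\Tr Q\Lambda$, and $q_2$ is the component that anticommutes with $A$. With $p=|q_1|^2$ and $q=|q_2|^2$,
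\[
dQ=\tfrac34\,d\lambda\,dq,\qquad -F=\alpha\lambda+s/2-sq,\qquad p=1-\lambda^2-q .
\]
The field term in the exponent of Eq.~(\ref{main}) equals $-s/2-s|r|^2/\beta$.

To evaluate $\Pi$ we use complex coordinates, with unprimed Grassmann variables for $\cL$ and primed ones for $\cL^*$. In the corner we take the column $u\psi_1+(u^*-u)\psi_2$ and the row $\bar\psi_1u^\dagger+\bar\psi_2(u^T-u^\dagger)$. The Jacobian $(\det\Gamma)^{-2}$ is then replaced by $\beta^{-2}$. All couplings follow from $\cL u=Ne_1$ and
\begin{align*}
\cL(u^*-u)&=-2i\eta u^*-2iN\textstyle\sum_j\kappa_jg_j^*e_j+i\sqrt2XVu^*,\\
u^\dagger\cL&=Ne_1^T-2i\eta u^\dagger-2iN\textstyle\sum_j\kappa_jg_j^*e_j^T,\\
u^T\cL&=Ne_1^T-i\sqrt2X(Vu)^T .
\end{align*}
The corner contains $\tau=-i\sqrt2Xu^TVu^*/N$. This is a real Gaussian variable of variance $2s\beta$, and it does not enter the constraint.

Each real direction in the bulk couples to a column form $\zeta$ and a row form $\bar\zeta$:
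\begin{itemize}
\item for $e_1$ they are $\psi_1$ and $\bar\psi_1$;
\item for $e_j$ they are $-2i\kappa_jg_j^*\psi_2$ and $-2i\kappa_jg_j^*(\bar\psi_1-\bar\psi_2)$;
\item for the field they are the components of $i\sqrt2Xb^*\psi_2$ and $-i\sqrt2Xb\,\bar\psi_2$, where $b=O^TVu/N$, $b^\dagger b\to n$ and $b^Tb\to r$.
\end{itemize}
Integration over one such direction adds to the action
\[
-i\lambda\bar\zeta\zeta+i\lambda\bar\zeta'\zeta'+q_1\bar\zeta\bar\zeta'+q_1^*\zeta'\zeta+q_2\bar\zeta\zeta'-q_2^*\bar\zeta'\zeta .
\]
At a contact the propagator $Q$ becomes $(Q+\kappa_j\Lambda)^{-1}=(Q+\kappa_j\Lambda)/f_j$, and the integral acquires the factor $f_j=1+2\kappa_j\lambda+\kappa_j^2$. Introduce
\begin{gather}
k=2sn,\qquad h=2sr,\qquad \ell=2x+k\lambda,\nonumber\\
T=\sum_j\frac{4\kappa_j^2|g_j|^2}{f_j},\qquad U=\eta r+\sum_j\frac{\kappa_j(1-\kappa_j^2)g_j^2}{f_j}.
\end{gather}
With the Ward identity $x=\eta n+\sum_j\kappa_j|g_j|^2$, the total action becomes
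\[
\bar\psi\mathsf m\psi+\bar\psi'\mathsf m^*\psi'+q_1\bar\psi\mathsf L\bar\psi'+q_1^*\psi'\mathsf R\psi+q_2\bar\psi\mathsf K\psi'-q_2^*\bar\psi'\mathsf K^*\psi,
\]
where $\mathsf R=\diag(1,k+T)$ and, with $\omega=\tau+i\ell$,
\[
\mathsf m=\begin{pmatrix}g^*-i\lambda&-2iU^*\\2ix&2iU^*-\omega\end{pmatrix},\quad
\mathsf L=\begin{pmatrix}1+T&-T\\-T&k+T\end{pmatrix},\quad
\mathsf K=\begin{pmatrix}1&T\\0&-h-T\end{pmatrix}.
\]
Writing $\mathsf a=\adj\mathsf m$, its Pfaffian is
\begin{align*}
&|\det\mathsf m|^2+p\Tr\mathsf{aLa^\dagger R}+q\Tr\mathsf{aKa^*K^*}\\
&\quad+p^2\det\mathsf L\det\mathsf R+q^2|\det\mathsf K|^2+pq\Tr(\adj\mathsf L)\mathsf K(\adj\mathsf R)\mathsf K^\dagger .
\end{align*}
Indeed, these six terms are the only ones allowed by invariance under unimodular changes of the four pairs of variables. Their coefficients are fixed by the case of diagonal matrices, where the integral factorizes. Explicitly,
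\begin{align*}
\det\mathsf m&=2iU^*(g-i\lambda)-\omega(g^*-i\lambda),\\
\Tr\mathsf{aLa^\dagger R}&=|\mathsf m_{22}|^2+4k|U|^2+T|\omega|^2+(k+T)\big(4x^2+k|g+i\lambda|^2+T|g-i\lambda|^2\big),\\
\Tr\mathsf{aKa^*K^*}&=|\mathsf m_{22}|^2+|h(g^*-i\lambda)+T(g-i\lambda)|^2+4xT\ell+8x\Re U^*h .
\end{align*}
The last three terms of the Pfaffian add up to
\[
(p+q)\big[p(k+T)^2+q|h+T|^2+pkT^2\big]+pT(pk^2+q|h|^2).
\]
Averaging over $\tau$ and using $p+q=1-\lambda^2$, we obtain
\begin{align}\label{poly}
\Pi_0={}&(P_++pT)\big(\ell^2+2s\beta+pk^2+q|h|^2\big)+(P_-+pk)\big(4|U|^2+(p+q)T^2\big)\nonumber\\
&+2p\big[kT(1+|g|^2)+2x^2(k+T)\big]+4qx\big[T\ell+2\Re U^*h\big]\nonumber\\
&+2\Re\big[(1+g^2)(qTh^*-2\ell U^*)\big],
\end{align}
where $P_\pm=1+|g|^2\pm2\lambda x$.

The limiting density with respect to $dn\,d^2r\,d^2g\prod_jd^2g_j$, on $|r|<n$, is therefore
\begin{align}\label{mag}
\cP={}&\frac{\delta\big(x-\eta n-\sum_j\kappa_j|g_j|^2\big)}{8\pi^{M+1}\beta^{3+M/2}}
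\exp\Big[-\frac{nB_0-\Re r^*B_1+s|r|^2}\beta\Big]\nonumber\\
&\times\int_{-1}^1d\lambda\int_0^{1-\lambda^2}dq\;e^{\alpha\lambda-sq}\,\Pi_0\prod_jf_j ,
\end{align}
with
\[
B_0=1+|g|^2+\sum_j(1+\kappa_j^2)|g_j|^2,\qquad B_1=1+g^2+\sum_j(1-\kappa_j^2)g_j^2 .
\]
The integral over $q$ is elementary, so a single quadrature remains. Equation (\ref{mag}) holds for all $\alpha>0$, $X\ge0$ and $\kappa_j\ge0$.

A contact $\kappa_1$ at the source divides $u$ by $1-i\kappa_1g$. The scattering amplitudes are
\begin{equation}
S_{11}=\frac{1+i\kappa_1g}{1-i\kappa_1g},\qquad S_{j1}=\frac{2i\sqrt{\kappa_1\kappa_j}\,g_j}{1-i\kappa_1g}.
\end{equation}
Thus Eq.~(\ref{mag}) gives the joint law of an entire column of the scattering matrix. In particular it gives that of the conductance $(2e^2/h)|S_{21}|^2$ for contacts of any transparency.

For weak contacts the conductance is proportional to $t=|g_2|^2$, evaluated at $\kappa_2=0$. Equation (\ref{mag}) then shows that $t$ has the density
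\begin{equation}\label{cond}
\Big\langle\beta^{-1/2}e^{-tn/\beta}I_0\big(t|r|/\beta\big)\Big\rangle ,
\end{equation}
where the average is taken with Eq.~(\ref{mag}) for $M=1$. The integral representation of $I_0$ makes this a positive mixture of decaying exponentials. The monotonic decrease found for the unitary ensemble in Refs.~\cite{Efe,PEI} therefore persists in every field.

The contact terms and the constant can be checked at $X=0$, $\eta\to0$ and $\kappa_j=1$. There $\Pi_0=8x^2|g+i|^2/(1+\lambda)$, and the integral over $n,r$ is an inverse Wishart integral. For $\kappa_1=1$ the density of $S_{11}$ comes out as $\frac{M-1}{2\pi}(1-|S_{11}|^2)^{(M-3)/2}$. This is the correctly normalized law of the circular orthogonal ensemble.

\section{NMR line and local density of states in small particles}

\subsection{Magnetic field}

Take $M=1$, so that $n=2x/\alpha$. Let $z=(1+|g|^2)/2x$, and let $\rho=|r|^2/n^2$ be the phase rigidity of the response. Since $|1+g^2|=2x\sqrt{z^2-1}$, integration over the phase of $r$ gives the line shape
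\begin{equation}\label{line}
P(x)=\frac1{2\pi x^2}\int P_0(z)\,d\Re g ,
\end{equation}
\begin{equation}\label{p0}
P_0(z)=\frac{\alpha^2}8\int_0^1\frac{d\rho\;e^{-(\alpha z+s\rho)/(1-\rho)}}{(1-\rho)^{7/2}}\int_{-1}^1d\lambda\int_0^{1-\lambda^2}\!dq\,e^{\alpha\lambda-sq}\big[E_0I_0(\vartheta)-E_1I_1(\vartheta)\big].
\end{equation}
Here $\vartheta=\alpha\sqrt{\rho(z^2-1)}/(1-\rho)$ and
\begin{align*}
E_0={}&(z+\lambda)\big[(\alpha+2s\lambda)^2+2s(1-\rho)+4s^2(p+\rho q)\big]\\
&+\alpha^2\rho(z-\lambda)+2s\alpha\big[(1+\rho)p+2\rho q\big],\\
E_1={}&2\alpha(\alpha+2s\lambda)\sqrt{\rho(z^2-1)} .
\end{align*}
The integrals over $\lambda$ and $q$ only supply coefficients depending on $\alpha$ and $X$. The marginal $P_0$ was first obtained, in a different form, in Ref.~\cite{SSF}. Equation (\ref{p0}) resolves it with respect to the phase rigidity, which is needed for the conductance in Eq.~(\ref{cond}).

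As $X\to\infty$, both $\rho$ and $q$ are of order $1/s$, and $E_0\simeq4s^2(z+\lambda)$. Hence
\[
P_0\to\frac{\alpha^2}2\int_{-1}^1(z+\lambda)e^{-\alpha(z-\lambda)}d\lambda ,
\]
and the Gaussian integral over $\Re g$ returns Eq.~(\ref{ep}).

A further check, in which we interchange limits without proof, is $\alpha\to0$. Near an isolated level $n$ is large and $t=g^2/n$ is the intensity of the eigenfunction. Equation (\ref{mag}) then gives
\[
f(t)=s\int_0^1\frac{s\Phi_2+(1-\rho)(\Phi_1-\Phi_2)}{(1-\rho)^{7/2}}\,e^{-(t+s\rho)/(1-\rho)}I_0\Big(\frac{t\sqrt\rho}{1-\rho}\Big)d\rho ,
\]
with $\Phi_1=\int_0^1e^{-s(1-\lambda^2)}d\lambda$ and $\Phi_2=(1-\Phi_1)/s$. Its total mass is $\Phi_1+s\Phi_2=1$. This is the Fal'ko--Efetov distribution \cite{FE}. In the expression printed in the preprint \cite{Efe}, $\Phi_1$ and $\Phi_2$ must be interchanged for it to be normalized.

\subsection{Spin-orbit scattering}

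Take $d=2$, $M=1$, $A_k=iX\sigma_k/\sqrt2$, $Z=-i\eta$ and a spin-up source $w=(1,0,0,0)$. The local density of states $x$ is the second component of $y$. Its distribution $P(x)$, for every $X>0$ and $\alpha>0$, is the corresponding marginal of Eq.~(\ref{main}). With spin-orbit scattering, $x$ describes tunnelling into the particle and is no longer simply the Knight shift \cite{Bee}.

The far wing can be extracted without expanding the Pfaffian. \emph{At fixed $\alpha>0$ and $X>0$, as $x\to\infty$,}
\begin{equation}\label{wing}
\ln P(x)=-\frac{\alpha x}4-\frac K2X\sqrt{\alpha x}+O(\ln x),
\end{equation}
\emph{where $K=3$ for spin-orbit scattering and $K=1$ for the magnetic field.}

In both cases $D=K+1$ and $\sum_kA_k^T\Gamma A_k=\frac s2(\Tr\Gamma-\Gamma)$. Up to a constant, the exponential factors of Eq.~(\ref{main}) equal $e^{-\mathcal E}$, with
\[
\mathcal E=\tfrac12|\tilde y|^2+\tfrac12|\tilde v|^2+\tfrac s4\Tr\Gamma\,\Tr\Gamma^{-1}+\tfrac14\textstyle\sum_k|\tilde a_k|^2 .
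\]
The Ward identity reads $\Tr\Gamma=x/\eta$. Let $\gamma_0\ge\dots\ge\gamma_K$ be the eigenvalues of $\Gamma/\Tr\Gamma$. From $|y|\ge x$ and $1/\gamma_0\ge1+\sum_{i\ge1}\gamma_i$ we get
\[
\mathcal E\ge\frac{\alpha x}4+\sum_{i=1}^K\Big(\frac{\alpha x\gamma_i}4+\frac s{4\gamma_i}\Big)\ge\mathcal E_0\equiv\frac{\alpha x}4+\frac K2X\sqrt{\alpha x}.
\]
So $e^{-\mathcal E}\le Ce^{-\mathcal E_0}e^{-\mathcal E/x}$ for $x\ge1$. Since $\mathcal E\ge(L-1)/4$, Eq.~(\ref{coerc}) bounds the remaining integral by a power of $x$. This is the upper bound in Eq.~(\ref{wing}).

For the lower bound put $\gamma_*=X/\sqrt{\alpha x}$. Let $y$ have only its second component nonzero. Let $\eta\Gamma/x$ be diagonal, with $1-K\gamma_*$ in the second place and $\gamma_*$ elsewhere. For $K=1$ the constraint holds with $a_1=0$. For $K=3$ the antisymmetric part of $y^Tw-\Gamma Z$ is a constant multiple of $x\gamma_*A_3$. It is cancelled by taking $a_1$ to be a constant multiple of $x\gamma_*A_2$ and $a_2=a_3=0$, and then $|\tilde a_1|=O(1)$.

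At this point $\mathcal E=\mathcal E_0+O(1)$. The same estimate holds in a ball of radius $x^{-C}$ around it, within the constraint space at fixed $x$. The function $\int dQ\,e^{-F}\Pi$ is a polynomial on the constraint space. It is nonnegative for $\Gamma>0$ and is not identically zero, since $\cP$ is a probability density. Its restriction to fixed $x$ thus has a coefficient that is a nonzero polynomial in $x$. By equivalence of norms on polynomials of bounded degree, its integral over the ball is at least $x^{-C}$ for large $x$. The powers of $\det\Gamma$ obey a bound of the same kind. This proves Eq.~(\ref{wing}).

The leading decay is that of the orthogonal ensemble for every finite perturbation. For comparison, the unitary formula (\ref{ep}) decays as $e^{-\alpha x/2}$. The broken symmetry first appears in the term proportional to $\sqrt x$, whose coefficient counts the independent symmetry-breaking matrices. A similar correction is known for the intensity of a sharp level in a magnetic field \cite{Efe,FE}.

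\section{Conclusion}

Equation (\ref{main}) removes the restrictions to a pure ensemble, to sharp levels and to a single observable from the distribution functions reviewed in Ref.~\cite{Efe}. It covers orbital, Zeeman and spin-orbit perturbations, any finite number of points and contacts, and any positive level width. In a magnetic field with one source it reduces to Eq.~(\ref{mag}), a single quadrature for the joint density of reflection and all transmission amplitudes. With spin-orbit scattering it gives the distribution of the local density of states and its wing, Eq.~(\ref{wing}).

The proof concerns Gaussian ensembles at the band centre, with the orthogonal ensemble as the starting point of the crossover. For $d\ge2$ the Pfaffian and the compact integral have been left unexpanded. Reducing them to a few quadratures, as was done here for $d=1$, would be useful for comparison with experiment.

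\end{document}
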